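# The Lifshitz critical behavior at three-loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the correlation exponents $\eta_{L2}$ and $\eta_{L4}$, the anisotropy exponent $\theta$, the wave-vector exponent $\beta_q$ and the crossover ratio $\varphi/\nu_{L2}$ of the $m$-axial Lifshitz point to third order in $\epsilon=4+m/2-d$. The result holds for all $N$ and all $0<m<8$. It goes one order beyond the two-loop theory of Diehl and Shpot, and no Feynman integrand is approximated. The new coefficients are single integrals of explicitly determined functions. We evaluate them in closed form for $m=2$ and by quadrature for $m=1$. For uniaxial and biaxial Ising systems the $\epsilon^3$ term moves $\theta$ further below $1/2$ and opposes the $\epsilon^2$ terms of $\eta_{L4}$ and $\beta_q$.

## I. Introduction

A Lifshitz point is the multicritical point at which a disordered, a uniform and a modulated phase meet. It was introduced by Hornreich, Luban and Shtrikman [1], and its best known realizations are the ANNNI model and the magnet MnP [2]. With $m$ competing axes and an $N$-component order parameter, it is described by

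$$
\mathcal L=\tfrac12(\nabla_{d-m}\phi_0)^2+\tfrac{\sigma_0}{2}(\nabla_m^2\phi_0)^2+\tfrac{\delta_0}{2}(\nabla_m\phi_0)^2+\tfrac{\tau_0}{2}\phi_0^2+\tfrac{\lambda_0}{4!}(\phi_0^2)^2 .\tag{1}
$$

The mixture of quadratic and quartic momenta makes the loop expansion difficult. The cases $m=2,6$ were treated at two loops by Sak and Grest [3] and by Mergulhão and Carneiro [4]. Diehl and Shpot [5,6] then found all exponents to $O(\epsilon^2)$ for general $m$, in terms of four single integrals $j_\phi,j_\sigma,j_\rho,J_u$.

Leite [7] proposed analytic expressions which reach $O(\epsilon^3)$ for $\eta_{L2}$ and $\eta_{L4}$. They rest on an "orthogonal approximation" to the integrals, and give coefficients independent of $m$ together with $\theta=1/2$. As shown in [8], they differ from the true expansion already at $O(\epsilon^2)$. Later progress has come from the $1/N$ expansion [9–11] and the nonperturbative renormalization group [12,13]. To our knowledge, the $\epsilon$ expansion of the anisotropic exponents has remained at second order.

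Here we calculate the third order for three of the four independent exponents. The thermal exponent is not improved. The closest earlier work is [6], whose position-space method we extend, and [9,10]. The $1/N$ integrals of [9] contain the three-loop self-energy graph implicitly, but were expanded there and in [10] only to $O(\epsilon^2)$. They do not include the insertion needed for $\beta_q$.

Sections II and III fix the renormalization scheme and state the results taken from [5,6]. The integrals are evaluated in Sec. IV. Section V gives the anisotropic exponents, with the main result in Eqs. (20) and (28). Section VI treats the isotropic case, and Sec. VII concludes.

## II. Renormalization at the Lifshitz point

We write $D=d-m$ and $\mu=m/2$, so that $D+\mu=4-\epsilon$. A momentum is $q=(p,k)\in\mathbb R^D\times\mathbb R^m$. We use dimensional regularization at fixed $m$ and minimal subtraction.

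The model is multiplicatively renormalizable [5,6]. In terms of the renormalized field, the three gradient terms of (1) have coefficients $Z_\perp$, $Z_\parallel\sigma$ and $Z_\delta\delta$. In the notation of [6],

$$
Z_\perp=Z_\phi,\qquad Z_\parallel=Z_\phi Z_\sigma,\qquad Z_\delta=Z_\rho Z_\phi Z_\sigma^{1/2}.
$$

Inside graphs we set $\sigma$ and the momentum scale $\kappa$ to unity. The propagator $G=(p^2+k^4+\delta k^2)^{-1}$ is needed only to first order in $\delta$.

Introduce the variables

$$
\rho^2=p^2+k^4,\qquad t=k^4/\rho^2,\qquad y=k^2/p .
$$

We absorb a geometric factor $A$ into the renormalized coupling $u$, chosen so that the loop measure is

$$
\int_q\equiv\frac1A\int\frac{d^dq}{(2\pi)^d}=\int_0^\infty\rho^{3-\epsilon}d\rho\;\langle\,\cdots\rangle .\tag{2}
$$

The brackets denote the normalized average over directions and over $t\in[0,1]$, with weight $t^{\mu/2-1}(1-t)^{D/2-1}$.

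Let $B(q)=\int_lG(l)G(q-l)$ be the one-loop bubble. Homogeneity gives, at $\delta=0$,

$$
B=\rho^{-\epsilon}\Big(\frac1\epsilon+b\Big),\qquad k^2\,\partial_\delta B=\rho^{-\epsilon}c ,\tag{3}
$$

where $b$ and $c$ are functions of $t$, regular at $\epsilon=0$. The approximation of [7] makes $b$ a constant. We keep its full dependence on $t$.

Put $B_R=B-1/\epsilon$. After subtraction of subdivergences, the loop part of the two-point vertex at momentum $q'$ is

$$
-\frac{N+2}{18}u^2\,\Sigma_2+\frac{(N+2)(N+8)}{108}u^3\,\Sigma_3,\qquad
\Sigma_n=\int_qG(q+q')\,B_R(q)^{n-1}.\tag{4}
$$

The divergent subgraphs not accounted for by $B_R$ contain the line $G(q+q')$. Contracting them leaves scaleless tadpoles, which vanish.

The factors $Z_X$, with $X=\perp,\parallel,\delta$, cancel the poles projected out of (4) by

$$
\mathcal D_\perp=\frac{\nabla_p^2}{2D},\qquad
\mathcal D_\parallel=\frac{\nabla_k^4}{8m(m+2)},\qquad
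\mathcal D_\delta=\frac{\nabla_k^2}{2m}\,\partial_\delta ,\tag{5}
$$

all taken at $\delta=0$.

## III. Renormalization group analysis

The anomalous dimensions are

$$
\gamma_X=\kappa\frac{d\ln Z_X}{d\kappa}=-u\,\partial_u\operatorname{Res}_{\epsilon=0}Z_X .\tag{6}
$$

Their fixed-point values determine the exponents [6]:

$$
\begin{gathered}
\eta_{L2}=\gamma_\perp^*,\qquad
\theta=\frac12+\frac{\gamma_\parallel^*-\gamma_\perp^*}{4},\qquad
\eta_{L4}=\frac{\gamma_\parallel^*}{\theta},\\
\frac{\varphi}{\nu_{L2}}=1+\gamma_\delta^*-\frac{\gamma_\perp^*+\gamma_\parallel^*}{2},\qquad
\beta_q=\frac{\theta\,\nu_{L2}}{\varphi}.
\end{gathered}\tag{7}
$$

Each $\gamma_X$ starts at order $u^2$, so its $\epsilon^3$ term requires the fixed point only at two loops. By Eq. (60) of [6],

$$
\begin{gathered}
u^*=\frac{6\epsilon}{N+8}\,\big[1+U\epsilon+O(\epsilon^2)\big],\\
U=\frac{1}{(N+8)^2}\Big\{4(5N+22)J_u+\frac{N+2}{2}\Big[\frac{j_\sigma}{8(m+2)}-j_\phi\Big]\Big\}.
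\end{gathered}\tag{8}
$$

The two-loop four-point graph has the poles of $\int_{\rho>1}G^2B_R=-1/(2\epsilon^2)+\langle b\rangle/(2\epsilon)$. This identifies $J_u$ with $\langle b\rangle$ at $\epsilon=0$. The integrals $j_\phi$ and $j_\sigma$ are given below Eq. (19).

## IV. Evaluation of the Feynman integrals

### A. Anisotropic

#### 1. Pole parts

Let $(a)_n=\Gamma(a+n)/\Gamma(a)$. Define polynomials in $t$ by

$$
\mathcal D_XG^\alpha=\rho^{-2\alpha-2}w_X(\alpha),\qquad
\frac{\nabla_k^2}{2m}G^\alpha=k^2\rho^{-2\alpha-2}v_\delta(\alpha),
$$

and set $v_\perp=v_\parallel=0$. Direct differentiation gives

$$
\begin{aligned}
w_\perp&=-\alpha+\frac{2(\alpha)_2(1-t)}{D},\\
w_\parallel&=-\alpha+\frac{2(\mu^2+7\mu+9)(\alpha)_2t-8(\mu+4)(\alpha)_3t^2+8(\alpha)_4t^3}{\mu(\mu+1)},\\
w_\delta&=-\alpha+\frac{2(\mu+3)(\alpha)_2t-4(\alpha)_3t^2}{\mu},\\
v_\delta&=\frac{4(\alpha)_2t-2(\mu+1)\alpha}{\mu}.
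\end{aligned}\tag{9}
$$

An omitted argument means $\alpha=1$, and a dot denotes $\partial_\alpha$. At $\alpha=1$, $w_\perp$ and $w_\parallel$ are equivalent to the polynomials of [9]. We drop the index $X$ where possible.

For $\alpha=1-\epsilon/2$, the function $\mathcal D_XG^\alpha$ is a total derivative of degree $-(4-\epsilon)$. The fluxes through the two boundaries of a shell in $\rho$ then cancel, so its average vanishes. Hence

$$
\langle w(\alpha)\rangle=(\alpha-1+\epsilon/2)\,P(\alpha)\tag{10}
$$

with a polynomial $P$. In particular $\langle w\rangle=O(\epsilon)$.

The integrals $\mathcal D_X\Sigma_n$ diverge logarithmically. Since $B_R$ is finite at $\epsilon=0$, their poles come only from large $\rho$. We may therefore set $q'=0$ and restrict the integral to $\rho>1$, which is the usual infrared rearrangement [14]. The poles are those of

$$
\int_1^\infty\frac{d\rho}{\rho^{1+\epsilon}}\Big\langle wB_R^{\,n-1}+(n-1)\rho^{-\epsilon}vc\,B_R^{\,n-2}\Big\rangle .
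$$

Inserting (3) and integrating the powers of $\rho$, we find, up to finite terms,

$$
\mathcal D_X\Sigma_2=-\frac{s(\epsilon)}{2\epsilon},\qquad
\mathcal D_X\Sigma_3=\frac{s(\epsilon)}{3\epsilon^2}+\frac{\langle wb^2+2vbc\rangle}{3\epsilon},\tag{11}
$$

where

$$
s(\epsilon)=\langle w/\epsilon-wb-vc\rangle .\tag{12}
$$

The simple poles are thus fixed by

$$
s_X=s(0),\qquad e_X=s'(0)+\langle wb^2+2vbc\rangle_{\epsilon=0}.\tag{13}
$$

The derivative $s'(0)$ involves the $O(\epsilon)$ terms of $b$ and $c$. To avoid calculating them, consider

$$
\hat s(\epsilon)=-\big\langle w(1-\epsilon)\,(1/\epsilon+b)+v(1-\epsilon)\,c\big\rangle .\tag{14}
$$

By (10), the terms of $s-\hat s$ without $b$ or $c$ equal $[P(1)-P(1-\epsilon)]/2$. Also $\dot P=\langle\ddot w\rangle/2$ at $\epsilon=0$. Therefore

$$
s(\epsilon)=\hat s(\epsilon)+\epsilon\,\big\langle\tfrac14\ddot w-\dot wb-\dot vc\big\rangle+O(\epsilon^2).\tag{15}
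$$

The index $1-\epsilon$ makes the two-loop integrand scale invariant. This allows us to evaluate $\hat s$ in position space, where the bubble is a product.

#### 2. Position space

Let $(r,z)$ be conjugate to $(p,k)$, and put

$$
x=\frac{z^2}{4r},\qquad \bar\mu=\frac{\mu+1}{2},\qquad \Delta=2-\frac\epsilon2-\alpha .
$$

Represent $G^\alpha$ with a Schwinger parameter, integrate over $p$, and expand $e^{ik\cdot z}$. Term-by-term integration gives

$$
\begin{gathered}
\int_qe^{ip\cdot r+ik\cdot z}G^\alpha=\frac{2^{2\Delta-1}\Gamma(2-\frac\epsilon2)\Gamma(\Delta)}{\Gamma(\alpha)\,r^{2\Delta}}\Big[g_\Delta(x)-\frac{\delta\,r}{2}f_\Delta(x)\Big],\\
g_\Delta=\sum_{n\ge0}\frac{(\Delta)_{n/2}}{(\bar\mu)_{n/2}}\frac{(-x)^n}{n!},\qquad
f_\Delta=\sum_{n\ge0}\frac{(\Delta)_{(n-1)/2}}{(\bar\mu)_{(n-1)/2}}\frac{(-x)^n}{n!}.
\end{gathered}\tag{16}
$$

These are the scaling functions $\Phi$ and $\Xi$ of [6], in a different normalization. At large $x$ one has $g_\Delta=O(x^{-2\Delta})$ and $f_\Delta=O(x^{1-2\Delta})$. The measure dual to (2) is

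$$
A\,d^Dr\,d^mz\to\frac{r^{3-\epsilon}dr\;x^{\mu-1}dx}{2^{2-\epsilon}\,\Gamma^2(2-\frac\epsilon2)\,\mathcal Q(\epsilon)},\qquad
\mathcal Q(\epsilon)=\frac{\Gamma(\mu)\Gamma(\bar\mu)\Gamma(D/2)}{\sqrt\pi\,\Gamma(2-\frac\epsilon2)} .\tag{17}
$$

We need a logarithmic form of Parseval's identity; a lowest-order version appears in [10]. Let $F_1,F_2$ be even, homogeneous and smooth away from $q=0$, with negative degrees adding up to $-(4-\epsilon)$. Then the logarithmic divergence of $\int_qF_1F_2$ has the same coefficient as that of the corresponding position-space integral.

To see this, multiply $F_1$ by the difference of two smooth cutoffs, at $\rho=R$ and $\rho=1$. The momentum integral is its coefficient times $\ln R$. The transform of the cut-off function approaches that of $F_1$ at distances between $1/R$ and $1$. Other distances give a bounded contribution, so the ordinary Parseval identity equates the two coefficients of $\ln R$.

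Apply this to (14) for small $\epsilon>0$. The momentum derivatives in (5) become multiplication by $-r^2/2D$, $r^2x^2/[2\mu(\mu+1)]$ and $-rx/\mu$, respectively. The three lines have $\Delta=1-\frac\epsilon2,\ 1-\frac\epsilon2,\ 1+\frac\epsilon2$. Apart from $1/\mathcal Q$, their prefactors combine with (17) to give

$$
\frac{2\,\Gamma(2-\frac\epsilon2)\Gamma^2(1-\frac\epsilon2)\Gamma(1+\frac\epsilon2)}{\Gamma(1-\epsilon)}=2-\epsilon+O(\epsilon^2).
$$

The $x$ integral is symmetric in the three lines. To first order we may therefore give each line the mean value $\Delta=1-\epsilon/6$. Define

$$
T_\perp(\Delta)=\int_0^\infty\! x^{\mu-1}g_\Delta^3\,dx,\quad
T_\parallel(\Delta)=\int_0^\infty\! x^{\mu+1}g_\Delta^3\,dx,\quad
T_\delta(\Delta)=\int_0^\infty\! x^{\mu}f_\Delta g_\Delta^2\,dx .\tag{18}
$$

These converge near $\Delta=1$ for $0<m<8$. We obtain

$$
\begin{gathered}
\hat s(\epsilon)=\Big(1-\frac\epsilon2\Big)\frac{C_X\,T_X(1-\epsilon/6)}{\mathcal Q(\epsilon)}+O(\epsilon^2),\\
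C_\perp=\frac1D,\qquad C_\parallel=-\frac1{\mu(\mu+1)},\qquad C_\delta=-\frac3\mu .
\end{gathered}\tag{19}
$$

At $\epsilon=0$ this reproduces the two-loop residues of [6]:

$$
s_\perp=\frac{j_\phi}{8-m},\qquad s_\parallel=-\frac{j_\sigma}{8m(m+2)},\qquad s_\delta=-\frac{3j_\rho}{2m},
$$

where $(j_\phi,j_\sigma,j_\rho)=(2T_\perp,32T_\parallel,4T_\delta)/\mathcal Q(0)$ at $\Delta=1$.

Expanding (19) to first order and using (13) and (15) gives the three-loop residues:

$$
\boxed{
\begin{aligned}
e_X&=s_X\Big[\frac{\mathbb 1_{X=\perp}}{4-\mu}-\frac{1+\psi(2)-\psi(2-\mu/2)+h_X}{2}\Big]+V_X,\\
h_X&=\frac{T_X'(1)}{3T_X(1)},\qquad
V_X=\big\langle w_Xb^2-\dot w_Xb+\tfrac14\ddot w_X+2v_Xbc-\dot v_Xc\big\rangle .
\end{aligned}}\tag{20}
$$

Here $\psi$ is the digamma function, and everything is evaluated at $\epsilon=0$. It remains to find $b$ and $c$ at this point.

#### 3. The one-loop bubble

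Series for the bubble in general dimensions are given in [15]. At $\epsilon=0$ it is convenient to derive differential equations instead.

Write $g=g_1$ and $f=f_1$. Comparing coefficients in (16) shows that

$$
f'=-g,\qquad g'=-f+(\mu-1)\frac{1-g}{x}.\tag{21}
$$

Integrating $(x^\mu g^3)'$ gives $3T_\delta=(3-2\mu)T_\perp+3(\mu-1)\int_0^\infty x^{\mu-1}g^2dx$. The last integral equals $\mathcal Q(0)$, by the Parseval identity with $F_1=F_2=G$. As a by-product, two of the integrals of [6] obey

$$
j_\rho=\tfrac23(3-m)\,j_\phi+2(m-2).\tag{22}
$$

This agrees with their exact values at $m=2,6$ and with Table 1 of [6].

Let $Q_n$, $S_n$ and $G_n$ be the integrals of $x^{\mu-1+n}$ against $g^2$, $fg$ and $g$, continued analytically in $n$. Integrate the derivatives of $x^{\mu-1+n}g^2$, $x^{\mu-1+n}fg$, $x^{\mu+n}f^2$ and $x^{\mu-1+n}f$ using (21). Eliminating the moments of $f^2$ and $f$ leaves

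$$
\begin{aligned}
2S_{n+1}&=(n+2-\mu)Q_n+2(\mu-1)G_n,\\
n(n+\mu)S_{n-1}&=2(n+1)Q_n+(\mu-1)\frac{n+\mu-2}{n+\mu-1}\,G_n .
\end{aligned}\tag{23}
$$

The Mellin transform of the series (16) is

$$
G_n=\frac{\Gamma(\mu+n)\,\Gamma(\bar\mu)\,\Gamma\big(1-\frac{\mu+n}{2}\big)}{\Gamma\big(\frac{1-n}{2}\big)} .
$$

At $k=0$, $B$ is the ordinary massless bubble in $4-\epsilon$ dimensions, for which $b=1/2$. We therefore write

$$
b=\tfrac12+\tfrac12\ln(1+y^2)+F(y),\qquad F(0)=0 .\tag{24}
$$

By (16) and (17), $B$ is the Fourier transform of $(g^2-\delta\,rfg)/Q_0$ with the measure $r^{-1}dr\,x^{\mu-1}dx$. Expanding $e^{ik\cdot z}$ and integrating over $r$ gives

$$
\begin{gathered}
F=\sum_{n\ge1}a_nQ_ny^n,\qquad c=\sum_{n\ge1}n(n+\mu-1)\,a_nS_{n-1}y^n,\\
a_n=\frac{(-1)^n2^{n-1}\Gamma(\frac n2)\Gamma(\frac D2)}{Q_0\,n!\,(\mu)_n\Gamma(\frac{D-n}2)} .
\end{gathered}
$$

The continued moments are justified by writing the angular average of $e^{ik\cdot z}$ as a Mellin–Barnes integral in $n$. The poles of $Q_n$ and $S_{n-1}$ at $n=D,D+2,\dots$ cancel against the zeros of $1/\Gamma(\frac{D-n}{2})$, so only integer powers occur.

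The reflection and duplication formulas give $n(n+\mu-2)a_nG_n=-2\cos(n\pi/2)$. With $\vartheta=y\,d/dy$, the recurrences (23) then become

$$
\begin{aligned}
(\vartheta+\mu)\,c&=2(\vartheta+1)(\vartheta+\mu-1)F+(\mu-1)\ln(1+y^2),\\
2(\vartheta+1)(\vartheta+\mu)\frac{c}{y^2}&=\big[(\mu-2)^2-\vartheta^2\big](1+\vartheta F)+\frac{4(\mu-1)}{1+y^2}.
\end{aligned}\tag{25}
$$

The slope $c'(0)$ is $\partial_\delta B$ at $p=1$, $k=0$. One Feynman parameter gives

$$
c'(0)=-\frac{3\pi^2}{8}\langle\sqrt t\,\rangle=-\frac{\pi^{3/2}\,\Gamma(\bar\mu)}{2\,\Gamma(\mu/2)} .\tag{26}
$$

Equations (25) and (26) fix every Taylor coefficient of $F$ and $c$. The system has no singular point for $0<y<\infty$, so both functions are determined on the whole range.

### B. Isotropic

For $d=m=8-2\epsilon$ we have $D=0$, $\mu=4-\epsilon$ and $t=1$. Equations (11)–(13) still hold. The standard massless one-loop formula gives

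$$
\frac1\epsilon+b=\frac{\Gamma(4-\epsilon)\Gamma^2(2-\epsilon)\Gamma(\epsilon)}{\Gamma(4-2\epsilon)},\qquad
c=-\frac{\Gamma(4-\epsilon)\Gamma(2-\epsilon)\Gamma(1-\epsilon)\Gamma(1+\epsilon)}{\Gamma(3-2\epsilon)} .
$$

Thus $b=-1/6+O(\epsilon)$ and $c=-3-\epsilon/2+O(\epsilon^2)$. The weights (9) are

$$
w_\parallel=-\frac{3\epsilon(1-\epsilon)}{(4-\epsilon)(5-\epsilon)},\qquad
w_\delta=-\frac{3\epsilon}{4-\epsilon},\qquad
v_\delta=-\frac{2(1-\epsilon)}{4-\epsilon}.
$$

Substitution in (12) and (13) yields

$$
s_\parallel=-\frac3{20},\qquad e_\parallel=\frac{23}{400},\qquad s_\delta=-\frac94,\qquad e_\delta=\frac1{16}.\tag{27}
$$

Here $m$ varies with $\epsilon$. These $e_X$ therefore differ from the $m\to8$ limits of (20), which refer to fixed $m$.

## V. Critical exponents in the anisotropic cases

### A. General $m$

From (4) and (11),

$$
Z_X=1-\frac{N+2}{36}\frac{s_X}{\epsilon}u^2-\frac{(N+2)(N+8)}{324}\Big(\frac{s_X}{\epsilon^2}+\frac{e_X}{\epsilon}\Big)u^3 .
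$$

The double pole is the one required for $\gamma_X$ to be finite, given the beta function $-\epsilon u+(N+8)u^2/6+\dots$. Equation (6) gives

$$
\gamma_X=\frac{N+2}{18}s_Xu^2+\frac{(N+2)(N+8)}{108}e_Xu^3 .
$$

At the fixed point (8),

$$
\boxed{\;\gamma_X^*=\frac{2(N+2)}{(N+8)^2}\Big[s_X\,\epsilon^2+(2Us_X+e_X)\,\epsilon^3\Big]+O(\epsilon^4).\;}\tag{28}
$$

Together with (7) and (20), this determines $\eta_{L2}$, $\eta_{L4}$, $\theta$, $\varphi/\nu_{L2}$ and $\beta_q$ through $O(\epsilon^3)$. To this order $\eta_{L4}=2\gamma_\parallel^*$ and $\beta_q=\frac12+\frac12(\gamma_\parallel^*-\gamma_\delta^*)$.

As $m\to0$ the average concentrates at $t=0$. Then $b=1/2$, $h_\perp=V_\perp=0$, $s_\perp=1/4$ and $e_\perp=-1/16$. We recover the known three-loop exponent of the ordinary critical point,

$$
\eta=\frac{(N+2)\,\epsilon^2}{2(N+8)^2}\Big[1+\Big(\frac{6(3N+14)}{(N+8)^2}-\frac14\Big)\epsilon\Big].
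$$

### B. The biaxial case

For $m=2$ we have $f=g=e^{-x}$, and the solution of (25) and (26) is

$$
F=-\tfrac12\ln\Big(1+\frac{y^2}4\Big)-\frac y2\arctan\frac2y,\qquad c=-y\arctan\frac2y .
$$

This $F$ agrees with the bubble of [4], as quoted in Eq. (55) of [9]. We use the constants

$$
L=\ln\tfrac43,\qquad M=\ln\tfrac98,\qquad \Lambda=\frac{\pi^2}{6}+2\,\mathrm{Li}_2\big(\tfrac13\big).
$$

Put $y=\cot\omega$. The average becomes $\frac4\pi\int_0^{\pi/2}\sin^2\omega\,d\omega$. The functions $\chi_n=\sin[(2n+1)\omega]/\sin\omega$ are orthonormal, and they multiply as rotation-group characters:

$$
\chi_n\chi_{n'}=\chi_{|n-n'|}+\chi_{|n-n'|+1}+\dots+\chi_{n+n'} .
$$

We expand $b=\sum b_n\chi_n$ and $c=\sum c_n\chi_n$ with the help of

$$
\begin{gathered}
\ln\Big(1-\frac{e^{2i\omega}}3\Big)=L+\tfrac12\ln\frac{1+y^2/4}{1+y^2}+i\Big(\omega-\arctan\frac2y\Big),\\
\omega\cot\omega=\frac12-\sum_{n\ge1}\frac{(-1)^n\chi_n}{2n(n+1)} .
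\end{gathered}
$$

This gives $b_0=L$, $c_0=-2/3$, and for $n\ge1$

$$
b_n=\frac{(-1)^n+3^{-n}}{4n(n+1)},\qquad c_n=\frac{(-1)^n-(4n+3)\,3^{-n-1}}{2n(n+1)} .\tag{29}
$$

Since $4t=1+\chi_1$, the weights (9) are as follows, with $v_\delta=2\chi_1-2$ and $\dot v_\delta=3\chi_1-1$.

| $X$ | $w_X$ | $\dot w_X$ | $\langle\ddot w_X\rangle$ |
|---|---|---|---|
| $\perp$ | $-\chi_1/3$ | $(1-\chi_1)/2$ | $1$ |
| $\parallel$ | $(3\chi_3-\chi_1)/2$ | $(-1-3\chi_1+15\chi_2+25\chi_3)/8$ | $3/8$ |
| $\delta$ | $-(\chi_1+3\chi_2)/2$ | $-(2+9\chi_1+11\chi_2)/4$ | $-2$ |

By (10) and (12), $s_X=\langle\dot w/2-wb-vc\rangle$. Thus

$$
J_u=L,\qquad s_\perp=\tfrac29,\qquad s_\parallel=-\tfrac2{27},\qquad s_\delta=-\tfrac23,\tag{30}
$$

in agreement with (19) and with [6].

For the quadratic averages, let $A_j=\sum_{n\ge1}b_nb_{n+j}$ and $W=A_0+2A_1$. The product rule gives

$$
\begin{aligned}
\langle\chi_1b^2\rangle&=W+2b_0b_1,\\
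\langle\chi_2b^2\rangle&=W+2A_2+2b_0b_2,\\
\langle\chi_3b^2\rangle&=W-b_1^2+2A_2+2A_3+2b_0b_3,\\
\langle v_\delta bc\rangle&=-2b_0c_0+2\sum_{n\ge0}(b_nc_{n+1}+b_{n+1}c_n).
\end{aligned}
$$

Each summand is a combination of $1$, $(-1/3)^n$ and $(1/9)^n$ with coefficients rational in $n$. Partial fractions, together with $\mathrm{Li}_2(\frac19)=2\mathrm{Li}_2(\frac13)+2\mathrm{Li}_2(-\frac13)$, give

$$
\begin{aligned}
W&=\frac\Lambda4+\frac{2(L-M)}3-\frac{17}{24},&
A_2&=\frac{185}{648}-\frac{20L+16M}{27},\\
A_3&=\frac{4655}{15552}-\frac{52L+80M}{81},&
\langle v_\delta bc\rangle&=\frac\Lambda2-\frac{8L}3-\frac{44M}9+\frac13 .
\end{aligned}
$$

It follows that

$$
\begin{aligned}
V_\perp&=\frac5{24}-\frac W3-\frac{4L}9,\\
V_\parallel&=\frac{385}{216}+W-4L-\frac{128M}{27},\\
V_\delta&=\Lambda-2W-\frac{8L}3-8M-\frac1{12}.
\end{aligned}
$$

To find $h_X$, take $\Delta$ slightly below $1$. By (16), $g_\Delta$ and $f_\Delta$ are the means of $e^{-\xi x}$ and $e^{-\xi x}/\xi$ when $\xi^2$ has the beta distribution with parameters $(\Delta,1-\Delta)$. The $\Delta$ derivative at $\Delta=1$ of the mean of a function $H(\xi)$ is

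$$
-\int_0^1\frac{2\xi\,[H(\xi)-H(1)]}{1-\xi^2}\,d\xi .
$$

After the $x$ integration in (18) the integrands are rational, and we find

$$
h_\perp=-2M,\qquad h_\parallel=24L-2M-\tfrac{15}2,\qquad h_\delta=-1-2M .
$$

Finally, $1+\psi(2)-\psi(3/2)=4L+2M$. Equation (20) becomes

$$
\boxed{
\begin{aligned}
e_\perp&=\frac{14}{27}-\frac\Lambda{12}-\frac{10L}9+\frac{2M}9\approx0.026932,\\
e_\parallel&=\frac{43}{54}+\frac\Lambda4-\frac{62L}{27}-\frac{146M}{27}\approx0.093132,\\
e_\delta&=1+\frac\Lambda2-\frac{8L}3-\frac{20M}3\approx0.636308 .
\end{aligned}}\tag{31}
$$

With $U=[4(5N+22)L-16(N+2)/27]/(N+8)^2$, Eqs. (28), (30) and (31) give the biaxial exponents in closed form.

### C. The uniaxial case

For $m=1$ we have no closed form for (20), but its integrals can be summed by hand with the trapezoidal rule.

For (18) we use steps of $0.4$ in $\sqrt x$. Table I lists the main nodes, obtained from (16). The small remaining tail follows from the asymptotic series, Eq. (15) of [6].

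**Table I.** Scaling functions for $m=1$ at $\Delta=1$.

| $\sqrt x$ | $g$ | $\partial_\Delta g$ | $f$ | $\partial_\Delta f$ |
|---|---|---|---|---|
| 0.4 | 0.82442 | −0.10178 | 0.45353 | −0.82194 |
| 0.8 | 0.45281 | −0.26412 | 0.15502 | −0.72710 |
| 1.2 | 0.14903 | −0.29102 | −0.06706 | −0.49301 |
| 1.6 | 0.01108 | −0.19367 | −0.13897 | −0.21824 |
| 2.0 | −0.01944 | −0.08826 | −0.12451 | −0.02243 |
| 2.4 | −0.01573 | −0.02928 | −0.09200 | 0.0724 |

The average in $V_X$ has weight $(1+y^2)^{-2}\,d\sqrt y$, and we use steps of $0.2$ in $\sqrt y$. For $y\le1$ we sum the Taylor series fixed by (25) and (26).

For $y>1$ we expand $b$ and $c$ in $y^{-2}$ and rearrange the series in powers of $4/(4+y^2)$. Equations (25) fix this expansion once $b(y=\infty)$ is known. A Feynman parameter gives, up to a constant,

$$
B=\int_{-R}^{R}dl\int_0^1d\xi\,\big[\xi(1-\xi)p^2+\xi l^4+(1-\xi)(k-l)^4\big]^{-1/4},\qquad R\to\infty .
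$$

At $(p,k)=(1,0)$ this is $2\ln R+1+\frac\pi4+\frac32\ln2$. At $(0,1)$ it is $2\ln R+\frac23+\frac\pi3+\frac43\ln2$. Hence

$$
b(\infty)=\frac16+\frac\pi{12}-\frac{\ln2}{6}.
$$

The two expansions have independent starting data, and they agree at $y=1$ within $2\times10^{-5}$. Table II lists the main nodes; the large-$y$ series supplies the rest.

**Table II.** The functions $b$ and $c$ for $m=1$.

| $\sqrt y$ | $b$ | $c$ | $\sqrt y$ | $b$ | $c$ |
|---|---|---|---|---|---|
| 0.2 | 0.47277 | −0.03725 | 1.2 | 0.25195 | −0.97284 |
| 0.4 | 0.40282 | −0.14470 | 1.4 | 0.26570 | −1.15695 |
| 0.6 | 0.32197 | −0.31147 | 1.6 | 0.27877 | −1.29610 |
| 0.8 | 0.26553 | −0.52202 | 1.8 | 0.28876 | −1.39476 |
| 1.0 | 0.24635 | −0.75277 | 2.0 | 0.29580 | −1.46260 |

The sums give $J_u=0.38389$ and the values in Table III.

**Table III.** Coefficients of Eqs. (20) and (28) for $m=1$.

| $X$ | $s_X$ | $h_X$ | $V_X$ | $e_X$ |
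|---|---|---|---|---|
| $\perp$ | 0.23471 | −0.1123 | 0.0461 | **−0.0116** |
| $\parallel$ | −0.05581 | −0.650 | 0.0647 | **0.0793** |
| $\delta$ | −0.28593 | −1.136 | 0.3904 | **0.3960** |

The same sums give $j_\phi=1.6430$, $j_\sigma=1.3394$ and $j_\rho=0.1906$. Reference [6] lists $1.642(9)$, $1.339(4)$ and $0.190(6)$, with $J_u=0.383(8)$. Moreover, each $s_X$ can be obtained from Table I through (19) or from Table II through (12), and the two values agree to about $2\times10^{-5}$. On this basis we estimate the error of $e_X$ at $10^{-4}$. This is an estimate, not a rigorous bound.

### D. Discussion

Table IV gives the expansions for $N=1$. The uniaxial entries describe the universality class of the ANNNI model.

**Table IV.** Coefficients of $\epsilon^2$ and $\epsilon^3$ for $N=1$.

| | $m=1$: $\epsilon^2$ | $m=1$: $\epsilon^3$ | $m=2$: $\epsilon^2$ | $m=2$: $\epsilon^3$ |
|---|---|---|---|---|
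| $\eta_{L2}$ | 0.01739 | 0.01592 | 0.01646 | 0.01390 |
| $\eta_{L4}$ | −0.00827 | 0.00378 | −0.01097 | 0.00586 |
| $\theta-\frac12$ | −0.00538 | −0.00351 | −0.00549 | −0.00274 |
| $\beta_q-\frac12$ | 0.00852 | −0.00350 | 0.02195 | −0.00424 |
| $\varphi/\nu_{L2}-1$ | −0.02781 | −0.00001 | −0.05487 | 0.00300 |

For comparison, [7] gives $\eta_{L2}=0.01852\,\epsilon^2+0.01869\,\epsilon^3$ and $\eta_{L4}=2\eta_{L2}$ for every anisotropic $m$. That relation fails at third order as well as at second. Both corrections to $\theta$ are negative.

For $m=1$ and large $N$, Eq. (28) gives $N\eta_{L4}=-0.223\,\epsilon^2+0.317\,\epsilon^3$, which changes sign near $\epsilon=0.7$. This suggests how the negative two-loop value connects with the positive $1/N$ coefficient found at $d=3$ in [9].

For the three-dimensional ANNNI model, $\epsilon=3/2$. Adding the third-order term changes the plain partial sums as follows:

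$$
\eta_{L2}:0.039\to0.093,\quad \eta_{L4}:-0.019\to-0.006,\quad \theta:0.488\to0.476,\quad \beta_q:0.519\to0.507 .
$$

The new terms are comparable to the second-order ones, so these sums indicate trends only.

## VI. Critical exponents in the isotropic case

The two-loop isotropic exponents are given in [16], and the isotropic theory has been renormalized at higher orders by Gracey and Simms [17]. We include this case as a test and claim no priority for it.

The parameter $\sigma$ can now be absorbed in the field, which amounts to setting $Z_\perp=Z_\parallel$. With $J_u=-1/6$, Eq. (8) gives $U=-(41N+202)/[15(N+8)^2]$. In terms of $\epsilon_8=8-d$, Eqs. (27) and (28) yield

$$
\begin{aligned}
\eta_{L4}&=-\frac{3(N+2)}{20(N+8)^2}\,\epsilon_8^2\Big[1+\Big(U-\frac{23}{120}\Big)\epsilon_8\Big],\\
\beta_q&=\frac12+\frac{21(N+2)}{40(N+8)^2}\,\epsilon_8^2\Big[1+\Big(U-\frac1{840}\Big)\epsilon_8\Big].
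\end{aligned}\tag{32}
$$

The large-$N$ result of [18] is

$$
N\eta_{L4}=\frac{3(8-d)\,2^{d-2}\sin(\pi d/2)\,\Gamma(\frac{d-3}2)}{\pi^{3/2}\,d(d+2)\,\Gamma(d/2)}
=-\frac3{20}\epsilon_8^2\Big(1-\frac{23}{120}\epsilon_8+\dots\Big).
$$

It agrees with (32) at third order, which checks the pole formula (11) along the competing axes.

## VII. Conclusions and perspectives

We have renormalized the three gradient terms of the $m$-axial Lifshitz theory at three loops. This gives $\eta_{L2}$, $\eta_{L4}$, $\theta$, $\beta_q$ and $\varphi/\nu_{L2}$ through $O(\epsilon^3)$ for all $N$ and $0<m<8$. The coefficients have been evaluated for $m=1$ and $m=2$, the two anisotropic cases that fit in three dimensions.

The exponents $\nu_{L2}$ and $\nu_{L4}$ separately remain known only to $O(\epsilon^2)$. Their next term requires the three-loop four-point function, including the tetrahedral graph, which we have not evaluated.

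For $m\ge2$ our results assume rotational symmetry among the competing axes. A cubic anisotropy in that subspace is a relevant perturbation [19]. It also enters through an insertion in the two-point function, so the method of Sec. IV should extend to its crossover exponent.
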